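\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the characterization of\\ ideal multipartite clutters from coordinate subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subspace $S$ of $GF(q)^n$ gives rise to an $n$-partite $n$-uniform clutter with one member for each vector of $S$. Abdi and Lee determined when this clutter is ideal, for all $q>2$, and when it has the max-flow min-cut property, for all $q$. In each case they found both the structure of $S$ and the excluded minors.

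We give a short, elementary proof of all of these characterizations. The structure is read off one generator matrix by comparing two columns at a time. Idealness over $GF(4)$ is proved by exhibiting each extreme point as the incidence vector of a set. No matroid theory or graph theory is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{clutter} $\cC$ is a family of subsets of a finite set $V$, none of which contains another. The subsets are its \emph{members} and the points of $V$ are its \emph{elements}. The clutter is \emph{ideal}~\cite{CN} if the polyhedron
\[
Q(\cC):=\Big\{\ell\in\mathbb{R}^V:\ \ell\geq \mathbf{0},\ \ \textstyle\sum_{e\in C}\ell_e\geq 1\ \text{ for all } C\in\cC\Big\}
\]
has only integral extreme points. A \emph{cover} is a set of elements that meets all members. For weights $w\in\mathbb{Z}_+^V$, a \emph{packing} is a list of members, with repetition allowed, that uses each element $e$ at most $w_e$ times. The largest size $\nu(\cC,w)$ of a packing is at most the least weight $\tau(\cC,w)$ of a cover. If the two are equal for all $w$, then $\cC$ has the \emph{max-flow min-cut (MFMC) property}.

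For disjoint $I,J\subseteq V$, the \emph{minor} obtained by \emph{deleting} $I$ and \emph{contracting} $J$ has ground set $V-(I\cup J)$, and its members are the minimal sets of the form $C-J$ with $C\in\cC$ and $C\cap I=\emptyset$. We do not distinguish between isomorphic clutters. We use two textbook facts without proof (see~\cite{Cor}): idealness and the MFMC property both pass to minors~\cite{Sey}, and the MFMC property implies idealness~\cite{EG}.

Three small clutters will serve as obstructions. The edges of a triangle form the clutter $\Delta_3$, and the edges of a pentagon form $C_5^2$. Neither is ideal, since the all-$\frac12$ vector is an extreme point for both. The third is $Q_6:=\{\{1,3,5\},\{1,4,6\},\{2,3,6\},\{2,4,5\}\}$. With unit weights, both $\Delta_3$ and $Q_6$ have $\nu=1$ and $\tau=2$.

\paragraph{Clutters from vector spaces.}
Throughout, $q$ is a prime power, $F:=GF(q)$, and $n\geq1$. The \emph{multipartite uniform clutter} of a subspace $S\subseteq F^n$ has ground set $[n]\times F$ and is given by
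\[
\mult(S):=\big\{\{(1,x_1),\ldots,(n,x_n)\}:\ x\in S\big\}.
\]
For $q=2$, Abdi, Cornu\'ejols, Guri\v{c}anov\'a and Lee~\cite{ACGL} showed that idealness of $\mult(S)$ amounts to the sums of circuits property of the associated binary matroid. Abdi and Lee~\cite{AL} settled all the other finite fields, and their theorems are the subject of this paper.

\paragraph{The theorems of Abdi and Lee.}
The \emph{support} of a vector is the set of positions of its nonzero entries. Vectors $v^1,\ldots,v^r$, $r\geq2$, form a \emph{sunflower} if the coordinates can be split into nonempty blocks $E_0,\ldots,E_r$, carrying vectors $u^i\in (F-\{0\})^{E_i}$, so that $v^i$ equals $u^0$ on $E_0$, equals $u^i$ on $E_i$, and vanishes elsewhere. Cartesian products of subspaces are understood up to a permutation of the coordinates.

\begin{theorem}[\cite{AL}; proved in Section~\ref{sec:odd}]\label{thm:odd}
For odd $q$ and a subspace $S\subseteq F^n$, these conditions are equivalent:
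\begin{enumerate}[(i)]
\item $\mult(S)$ is ideal,
\item some basis of $S$ has pairwise disjoint supports,
\item $\Delta_3$ is not a minor of $\mult(S)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{AL}; proved in Section~\ref{sec:four}]\label{thm:four}
For $q=4$ and a subspace $S\subseteq F^n$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\mult(S)$ is ideal,
\item $S$ is a product of spaces, each of dimension at most $1$ or with a sunflower basis,
\item $\Delta_3$ is not a minor of $\mult(S)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{AL}; proved in Section~\ref{sec:large}]\label{thm:large}
For even $q\geq 8$ and a subspace $S\subseteq F^n$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\mult(S)$ is ideal,
\item some basis of $S$ has pairwise disjoint supports,
\item $C_5^2$ is not a minor of $\mult(S)$.
\end{enumerate}
\end{theorem}

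\begin{theorem}[\cite{AL}; proved in Section~\ref{sec:odd}]\label{thm:mfmc}
For every $q$ and every subspace $S\subseteq F^n$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\mult(S)$ has the MFMC property,
\item some basis of $S$ has pairwise disjoint supports,
\item neither $\Delta_3$ nor $Q_6$ is a minor of $\mult(S)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[\cite{AL}; proved in Section~\ref{sec:conj}]\label{cor:conj}
No clutter $\mult(S)$, for a subspace $S\subseteq F^n$, is a counterexample to the Replication Conjecture or to the $\tau=2$ Conjecture.
\end{corollary}

\paragraph{Our proof.}
The only earlier proof we know of is that of~\cite{AL}, whose numbering we quote from the arXiv version. Most of it is devoted to Theorems~\ref{thm:four} and~\ref{thm:large}, and we simplify its three main steps.
\begin{enumerate}
\item \emph{Structure in characteristic $2$.} In~\cite{AL} one passes to the matroid of $S$, applies Brylawski's theorem on series-parallel networks~\cite{Bry}, classifies the graphs with no $K_4/e$ minor by induction, and translates back to bases (Sections 3 and 5 and Appendix A there). We compare two columns of a generator matrix $[\,I\mid A\,]$. After scaling, its rows already form the required sunflowers.
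\item \emph{Idealness over $GF(4)$.} In~\cite{AL} this rests on a reduction to certain minors called localizations, a description of their members, K\H{o}nig's theorem, and closure under series extensions and products (Sections 2, 6 and 7 and Appendix B there). We replace all of this by one selection rule, Lemma~\ref{lem:select}, applied directly to an extreme point.
\item \emph{The $C_5^2$ minor.} In~\cite{AL} it is extracted from the description of the localizations. We read it off a $3\times3$ addition table.
\end{enumerate}

No result of~\cite{AL} is assumed, but several of its ideas are kept. The point configurations in Lemmas~\ref{lem:cube}, \ref{lem:three} and~\ref{lem:pentagon} are those of \cite[Lemmas 4.2, 5.1, 5.2, 8.1]{AL} in more convenient coordinates. Section~\ref{sec:odd} condenses the corresponding argument of~\cite{AL}, which also starts from a basis in echelon form. The use of uniqueness of an extreme point adapts \cite[Lemma 2.6]{AL} from all members to shortest members. The translation in Lemma~\ref{lem:select} plays the role of a localization, a notion that goes back to~\cite{ACGL}, and the fact that only singletons and pairs matter after it appears in \cite[Lemma 7.1]{AL}. For the pairs we use the familiar threshold rounding of fractional vertex covers in bipartite graphs.

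\paragraph{Organization of the paper.}
Section~\ref{sec:tools} sets up the tools. Section~\ref{sec:odd} treats the MFMC property and odd $q$. The structure theorem is proved in Section~\ref{sec:structure} and applied to $q=4$ in Section~\ref{sec:four}. Section~\ref{sec:large} treats the remaining fields, and Section~\ref{sec:conj} the two conjectures.

\section{Generator matrices, boxes, and products}\label{sec:tools}

This section gives two ways of finding minors of $\mult(S)$ and fixes terminology for products.

\paragraph{Generator matrices.}
For a matrix $A$ over $F$ with $r$ rows, let
\[
S(A):=\{(x,xA):\ x\in F^r\}
\]
be the row space of $[\,I\mid A\,]$. By Gaussian elimination, every subspace has this form after a permutation of the coordinates, with $A$ possibly empty. Say that $A$ \emph{contains} $A'$ if $A'$ arises from a submatrix of $A$ by permuting rows and columns and multiplying them by nonzero scalars. The next lemma is the usual shortening and puncturing of a linear code.

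\begin{lemma}\label{lem:sub}
If $A$ contains $A'$, then $\mult(S(A'))$ is a minor of $\mult(S(A))$.
\end{lemma}
\begin{proof}
Permuting or scaling rows or columns of $A$ permutes or scales coordinates of $S(A)$, which only renames elements. Removing a column of $A$ corresponds to contracting all $q$ elements of its coordinate. Removing row $i$ corresponds to deleting the elements $(i,t)$ with $t\neq0$ and contracting $(i,0)$.
\end{proof}

Call a column \emph{heavy} if it has at least two nonzero entries, and put
\[
T:=\{(x,y,x+y):\ x,y\in F\}.
\]

\begin{lemma}\label{lem:T}
If no basis of $S$ has pairwise disjoint supports, then $\mult(T)$ is a minor of $\mult(S)$.
\end{lemma}
\begin{proof}
Write $S=S(A)$. Two rows of $[\,I\mid A\,]$ have intersecting supports, so $A$ has a heavy column. Thus $A$ contains $A'=\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)$, and $S(A')=T$. Apply Lemma~\ref{lem:sub}.
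\end{proof}

\paragraph{Boxes.}
A \emph{box} is a set $U_1\times\cdots\times U_n$ with each $U_j\subseteq F$. A vector $x$ \emph{uses} the element $(j,t)$ if $x_j=t$. Distinct vectors $p^1,\ldots,p^k$, $k\geq 3$, form a \emph{$k$-cycle with links} $e_1,\ldots,e_k$ if each element $e_i$ is used by $p^i$ and $p^{i+1}$ and by no other of these vectors. Here indices are taken modulo $k$.

\begin{lemma}\label{lem:box}
If the vectors of $S$ in some box form a $3$-cycle or a $5$-cycle, then $\mult(S)$ has a $\Delta_3$ minor or a $C_5^2$ minor, respectively.
\end{lemma}
\begin{proof}
Delete all $(j,t)$ with $t\notin U_j$. The surviving members are those of the vectors $p^i$ in the box. Now contract all remaining elements except the links. The member of $p^i$ becomes $\{e_{i-1},e_i\}$.
\end{proof}

\paragraph{Products.}
The members of $\mult(S_1\times\cdots\times S_k)$ are the disjoint unions $C_1\cup\cdots\cup C_k$ with $C_i\in\mult(S_i)$. Call a space \emph{elementary} if it is $\{0\}\subseteq F$ or is spanned by one vector with no zero entry. Distinct vectors of an elementary space differ in every coordinate, so the members of its clutter are pairwise disjoint. If a space has a basis with pairwise disjoint supports, and in particular if its dimension is at most $1$, then it is a product of elementary spaces.

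\section{The MFMC property and fields of odd order}\label{sec:odd}

Theorems~\ref{thm:mfmc} and~\ref{thm:odd} follow from one packing and one box.

\begin{lemma}\label{lem:pack}
If some basis of $S$ has pairwise disjoint supports, then $\mult(S)$ has the MFMC property, and hence is ideal.
\end{lemma}
\begin{proof}
Write $S=S_1\times\cdots\times S_k$ with elementary factors, and fix nonnegative integer weights $w$. Put $m_i:=\sum_{C\in\mult(S_i)}\min_{e\in C}w_e$ and $m:=\min_i m_i$. Taking a lightest element from each member of $\mult(S_i)$ gives a cover of $\mult(S)$ of weight $m_i$, so $\tau\leq m$. Listing each $C\in\mult(S_i)$ exactly $\min_{e\in C}w_e$ times gives a packing of $\mult(S_i)$ of size $m_i$. For $h=1,\ldots,m$, take the union of the $h$th members of these $k$ lists. The result is a packing of $\mult(S)$, so $\nu\geq m$.
\end{proof}

\begin{lemma}\label{lem:cube}
The clutter $\mult(T)$ has a $\Delta_3$ minor if $q$ is odd, and a $Q_6$ minor if $q$ is even.
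\end{lemma}
\begin{proof}
For odd $q$, the vectors of $T$ in the box $\{0,1\}^3$ are $(0,0,0)$, $(1,0,1)$, $(0,1,1)$. They form a $3$-cycle with links $(2,0),(3,1),(1,0)$, so Lemma~\ref{lem:box} applies. For even $q$ the box also contains $(1,1,0)\in T$, and deleting all $(j,t)$ with $t\notin\{0,1\}$ leaves $Q_6$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{thm:mfmc} and~\ref{thm:odd}}]
In both theorems, (i)$\Rightarrow$(iii) holds because the property in (i) passes to minors. Lemmas~\ref{lem:T} and~\ref{lem:cube} give (iii)$\Rightarrow$(ii), and Lemma~\ref{lem:pack} gives (ii)$\Rightarrow$(i).
\end{proof}

\section{Fields of characteristic $2$: comparing two columns}\label{sec:structure}

In this section $q\geq4$ is even. We obtain the sunflower structure by excluding the matrices
\[
M_\theta:=\begin{pmatrix}1&1\\1&\theta\end{pmatrix}\quad(\theta\in F-\{0,1\}),
\qquad\qquad
N_\theta:=\begin{pmatrix}1&1\\1&\theta\\0&1\end{pmatrix}\quad(\theta\in F).
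\]

\begin{lemma}\label{lem:three}
If $A$ contains one of these matrices, then $\mult(S(A))$ has a $\Delta_3$ minor.
\end{lemma}
\begin{proof}
For $\theta\notin\{0,1\}$, the matrix $N_\theta$ contains $M_\theta$. By Lemma~\ref{lem:sub} it therefore suffices to treat $M_\theta$, $N_0$ and $N_1$. For the first two we apply Lemma~\ref{lem:box}.

The space $S(M_\theta)$ consists of the vectors $(x,y,x+y,x+\theta y)$. Since $1+\theta\notin\{0,1,\theta\}$, those in the box $\{0,1\}^3\times\{0,1,\theta\}$ are
\[
(0,0,0,0),\quad(1,0,1,1),\quad(0,1,1,\theta).
\]
They form a $3$-cycle with links $(2,0),(3,1),(1,0)$.

The space $S(N_0)$ consists of the vectors $(x,y,z,x+y,x+z)$. Choose $s\in F-\{0,1\}$ and take the box $\{0,1,s\}\times\{0,s\}\times\{0,s+1\}\times\{0,1\}^2$. Its last two factors require $x,y,z$ to lie in one coset of the additive subgroup $\{0,1\}$. So the vectors in the box are
\[
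(0,0,0,0,0),\quad(1,0,0,1,1),\quad(s,s,s+1,0,1).
\]
They form a $3$-cycle with links $(2,0),(5,1),(4,0)$.

The space $S(N_1)$ consists of the vectors $(x,y,z,x+y,x+y+z)=(x'+y,y,z,x',x'+z)$, where $x':=x+y$. This is $S(N_0)$ with the first and fourth coordinates exchanged.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $q\geq4$ be even. If $\mult(S)$ has no $\Delta_3$ minor, then $S$ is a product of spaces, each elementary or with a sunflower basis.
\end{theorem}
\begin{proof}
Write $S=S(A)$.

\begin{claim}
Heavy columns $f,g$ of $A$ with intersecting supports are proportional.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose not. Scale the two columns so that $f_i=g_i=1$ for some row $i$. If their supports are equal, choose a row $j$ with $f_j\neq g_j$. Both entries are nonzero, so rows $i,j$ scale to some $M_\theta$ with $\theta\notin\{0,1\}$. If their supports differ, we may assume by symmetry that $f_k=0\neq g_k$ for some row $k$. As $f$ is heavy, $f_j\neq0$ for some $j\neq i$, and then rows $i,j,k$ scale to some $N_\theta$. Both cases contradict Lemma~\ref{lem:three}.
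\end{proof}

Thus the supports of the heavy columns are pairwise equal or disjoint. Partition the rows of $[\,I\mid A\,]$ into classes: each such support is a class, and each remaining row is a class by itself. The support of every column lies inside one class. Hence $S$ is a product with a factor $\{0\}$ for each zero column and one factor for each class. The factor of a class is spanned by its rows, restricted to the columns whose support meets the class.

A class with one row gives an elementary factor. For a larger class $R$, scale its rows so that one heavy column equals $1$ throughout $R$. By the Claim, every heavy column meeting $R$ is now a nonzero constant on $R$. These columns form the block $E_0$. Every other column meeting $R$ is nonzero in exactly one row, and each row has at least one such column, coming from $I$. So the scaled rows of $R$ form a sunflower.
\end{proof}

\section{The field with four elements}\label{sec:four}

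Here $F=\{0,1,\omega,\omega+1\}$. We regard a nonnegative vector on the ground set as assigning \emph{lengths} to the elements. The length of a set is the sum of the lengths of its elements. The following lemma will identify the extreme points of $Q(\mult(S))$.

\begin{lemma}\label{lem:select}
Let $S$ be a space over $GF(4)$ that is elementary or has a sunflower basis. Suppose the elements have nonnegative lengths and the shortest members of $\mult(S)$ have length $\lambda>0$. Then some set $B$ of elements of positive length meets every shortest member exactly once.
\end{lemma}
\begin{proof}
If $S$ is elementary, the members are pairwise disjoint, and we take one element of positive length from each.

Otherwise, in the notation for sunflowers, $S$ consists of the vectors $(x_0u^0,x_1u^1,\ldots,x_ru^r)$ with $x_0=x_1+\cdots+x_r$. For $0\leq i\leq r$ and $t\in F$, define the \emph{bundle} $P_i(t):=\{(j,tu^i_j):j\in E_i\}$. The bundles are pairwise disjoint, and since the characteristic is $2$, the members of $\mult(S)$ are the sets
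\[
P_0(x_0)\cup\cdots\cup P_r(x_r)\qquad\text{with}\qquad x_0+\cdots+x_r=0.
\]
It suffices to select bundles of positive length so that every shortest member contains exactly one selected bundle. We then form $B$ by taking one element of positive length from each selected bundle.

If for some $i$ all four bundles $P_i(t)$ have positive length, select these four. Otherwise choose, for each $i$, a bundle $P_i(\alpha_i)$ of length zero. Then $\sigma:=\sum_i\alpha_i$ is nonzero, because $\lambda>0$. Put $P'_i(t):=P_i(\alpha_i+\sigma t)$. Each $P'_i(0)$ has length zero, and the members are the sets
\[
P'_0(t_0)\cup\cdots\cup P'_r(t_r)\qquad\text{with}\qquad t_0+\cdots+t_r=1.
\]
Now select
\begin{itemize}
\item every bundle $P'_i(1)$ or $P'_i(\omega)$ of positive length, and
\item every bundle $P'_i(\omega+1)$ of length at least $\lambda$.
\end{itemize}

Let $(t_0,\ldots,t_r)$ describe a shortest member. Its entries sum to $1$, so they cannot all lie in the additive subgroup $\{0,\omega\}$, nor all in $\{0,\omega+1\}$. Hence there is an entry $t_i=1$ or a pair of entries $t_i=\omega$, $t_j=\omega+1$. Keeping this entry or pair and replacing all other entries by $0$ gives a member again. As our member is shortest, its other bundles have length zero, so they are not selected.

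In the first case, $P'_i(1)$ has length $\lambda$ and is selected. In the second case, the lengths of $P'_i(\omega)$ and $P'_j(\omega+1)$ add up to $\lambda$. The former is positive precisely when the latter is less than $\lambda$, so exactly one of the two bundles is selected.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:four}}]
Since $\Delta_3$ is not ideal, (i)$\Rightarrow$(iii). Theorem~\ref{thm:structure} gives (iii)$\Rightarrow$(ii).

For (ii)$\Rightarrow$(i), write $S=S_1\times\cdots\times S_k$, where each factor is elementary or has a sunflower basis. Let $\ell$ be an extreme point of $Q(\mult(S))$, and use its entries as lengths. Let $\lambda_i$ be the least length of a member of $\mult(S_i)$. Then $\lambda_1+\cdots+\lambda_k\geq1$, so some $\lambda_i$ is positive. Let $B$ be the set given by Lemma~\ref{lem:select} for this factor $S_i$.

Consider the constraints that are tight at $\ell$. If $\ell_e=0$, then $e\notin B$. If a member $C=C_1\cup\cdots\cup C_k$ has length $1$, then it is a shortest member of $\mult(S)$. So $C_i$ is a shortest member of $\mult(S_i)$, and $|C\cap B|=|C_i\cap B|=1$. Thus the incidence vector of $B$ satisfies all these constraints with equality. An extreme point is the only vector that does so. Therefore $\ell$ is the incidence vector of $B$, and is integral.
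\end{proof}

\section{Fields of even order at least $8$}\label{sec:large}

Over these fields, $T$ itself yields a pentagon.

\begin{lemma}\label{lem:pentagon}
If $q\geq8$ is even, then $\mult(T)$ has a $C_5^2$ minor.
\end{lemma}
\begin{proof}
Choose $a,b,c\in F$ linearly independent over $GF(2)$, and take the box
\[
\{0,a,b\}\times\{0,a,c\}\times\{a,\ a+b,\ a+c,\ b+c\}.
\]
In the addition table of the first two factors, the sums that belong to the third factor are exactly the framed ones:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
+&0&a&c\\ \hline
0&0&\boxed{a}&c\\
a&\boxed{a}&0&\boxed{a+c}\\
b&b&\boxed{a+b}&\boxed{b+c}
\end{array}
\]
So the vectors of $T$ in the box are
\[
(0,a,a),\quad(a,0,a),\quad(a,c,a+c),\quad(b,c,b+c),\quad(b,a,a+b).
\]
They form a $5$-cycle with links $(3,a),(1,a),(2,c),(1,b),(2,a)$. Apply Lemma~\ref{lem:box}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:large}}]
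Since $C_5^2$ is not ideal, (i)$\Rightarrow$(iii). Lemmas~\ref{lem:T} and~\ref{lem:pentagon} give (iii)$\Rightarrow$(ii), and Lemma~\ref{lem:pack} gives (ii)$\Rightarrow$(i).
\end{proof}

\section{Consequences for the Replication and $\tau=2$ Conjectures}\label{sec:conj}

A clutter $\cC$ \emph{packs} when $\nu(\cC,\mathbf{1})=\tau(\cC,\mathbf{1})$. The Replication Conjecture~\cite{CC} asserts that a clutter all of whose minors pack has the MFMC property. The $\tau=2$ Conjecture~\cite{CGM} asserts that $\tau(\cC,\mathbf{1})=2$ whenever $\cC$ is ideal and does not pack, but all its minors other than itself do. For completeness we include the deduction from Theorem~\ref{thm:mfmc}, which follows~\cite{AL}.

\begin{proof}[{\bf Proof of Corollary~\ref{cor:conj}}]
A counterexample $\mult(S)$ to either conjecture lacks the MFMC property. By Theorem~\ref{thm:mfmc} it has a minor $\Delta_3$ or $Q_6$, and this minor does not pack. For the Replication Conjecture, that contradicts the hypothesis. For the $\tau=2$ Conjecture, the minor must be $\mult(S)$ itself, so $\tau(\mult(S),\mathbf{1})=2$, again a contradiction.
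\end{proof}

\end{document}
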